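\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate,parskip}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{length}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathcal F}\newcommand{\GG}{\mathcal G}\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}\newcommand{\NN}{\mathcal N}\newcommand{\UU}{\mathcal U}
\newcommand{\OO}{\mathcal O}\newcommand{\bH}{\mathbf H}
\newcommand{\m}{\mathfrak m}\newcommand{\p}{\mathfrak p}
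\newcommand{\ku}{\mathfrak u}\newcommand{\kn}{\mathfrak n}\newcommand{\kq}{\mathfrak q}
\newcommand{\ka}{\mathfrak a}\newcommand{\kb}{\mathfrak b}
\newcommand{\kc}{\mathfrak c}\newcommand{\kd}{\mathfrak d}
\newcommand{\Tb}{\overline T}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assBI}{Assumption (BI)}
\newtheorem*{assFree}{Assumption (Free)}

\begin{document}

\title{Theta ideals of Kolyvagin systems and the integral closure of higher Fitting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the theta ideals of a primitive Kolyvagin system are the higher Fitting ideals of the dual Selmer group, over any complete noetherian local ring with finite residue field. They agree outside an explicit range of indices, which is empty unless the residual representation is self-dual. Throughout that range we construct counterexamples, over the Iwasawa algebra and over self-injective rings. This answers a question of Burns, Sakamoto and Sano. In positive core rank the two ideals always have the same integral closure. In core rank zero the integral closure is recovered from three consecutive theta ideals.
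\end{abstract}

\tableofcontents

\section{Introduction}

The derivative classes of an Euler system do more than bound a Selmer group. Over a discrete valuation ring, Mazur and Rubin \cite{MR04,MR16} proved that the classes of a primitive Kolyvagin system indexed by products of $i$ primes compute the $i$-th Fitting ideal of the dual Selmer group. Burns, Sakamoto and Sano attached ideals $\Theta_i$ to a Kolyvagin system over any self-injective local ring. They showed that $\Theta_i$ lies in the $i$-th Fitting ideal, and they expected equality for primitive systems \cite[\S1.3]{BSS}.

Angurel \cite{Ang26} studied this problem over $\Lambda=\Z_p[[X]]$ by means of ultra Kolyvagin systems. The first main theorem of that article compares theta ideals with Fitting ideals up to finite index, for $p\ge5$ and positive core rank. The second asserts equality under a further local hypothesis.

Here we treat all coefficient rings, all primes $p$ and all core ranks $r\ge0$. The expected equality holds if the residual representation is not self-dual. Otherwise it can fail, even over $\Lambda$, and we find exactly the indices at which it can. The reason is simple. A Kolyvagin prime adds a row and a column to a presentation of the dual Selmer group. The row comes from the residual Selmer group and the column from the residual dual Selmer group. When these groups meet, the row and the column are not independent, and some minors never appear.

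\subsection{Main results}

Let $R$ be a complete noetherian local ring with maximal ideal $\m$ and finite residue field $k$ of characteristic $p$. Let $T$ be a representation over $R$ of the absolute Galois group of a number field $K$, with Cartier dual $T^*$ and reduction $\Tb=T/\m T$. Let $\FF$ be a Selmer structure of core rank $r\ge0$. We make the big image assumption (BI) and the cartesian-type assumption (Free) of \S\ref{sec:selmer}. The latter is implied by the hypotheses of \cite{BSS}, and by those of \cite[Theorem 1.2]{Ang26}. Put
\[
Y=H^1_{\FF^*}(K,T^*)^\vee,\quad S=H^1_\FF(K,\Tb),\quad S^*=H^1_{\FF^*}(K,\Tb^*),\quad a=\dim_kS^*.
\]
Then $a$ is the minimal number of generators of $Y$. If $\Tb\cong\Tb^*$ as $k[G_K]$-modules, the isomorphism is unique up to a scalar and we set
\[h=\dim_k(S\cap S^*).\]
Otherwise we set $h=0$. Let $\Theta_i$ be the ideal generated by the coordinates of the classes of a primitive system that are indexed by products of $i$ ultraprimes (\S\ref{sec:def}). For self-injective $R$ it is the ideal of \cite{BSS}.

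\begin{theorem}\label{A}
For $0\le i\le a$ we have $\Theta_i\subset\Fitt^i_R(Y)$, and
\[\Theta_i=\Fitt^i_R(Y)\qquad\text{if }i=0\text{ or }i\ge h-r.\]
If $r\ge1$, both ideals equal $R$ for all $i\ge a$. In particular, if $r\ge 1$ and $\Tb\not\cong\Tb^*$, equality holds for every $i$.
\end{theorem}

The range of indices is optimal.

\begin{theorem}\label{B}
Let $p\ge5$, $r\ge0$ and $a\ge h\ge0$. There are $K$, $T$ and $\FF$ over $R=\Lambda$, satisfying (BI) and (Free) and with these invariants, such that
\[\Theta_i\subsetneq\Fitt^i_R(Y)\qquad\text{for all }1\le i<h-r.\]
The same holds over $R=\Lambda/I$ for every ideal $I$ contained in a sufficiently high power of the maximal ideal.
\end{theorem}

Taking $I=(p^n,X^n)$ disproves the equality expected in \cite{BSS}. The smallest case in positive core rank is $r=i=1$, $a=h=3$. The following weaker equality is always true.

\begin{theorem}\label{C}
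\begin{enumerate}[(i)]
\item If $r\ge1$, then $\Theta_i$ and $\Fitt^i_R(Y)$ have the same integral closure for every $i$. More precisely, there is an $N$ depending only on $a$ and $r$ such that
\[\Theta_i\cdot\Fitt^i_R(Y)^N=\Fitt^i_R(Y)^{N+1}.\]
\item If $r=0$, then $a$ is the least $i$ with $\Theta_i=R$. For $0<i<a$, the ideals
\[\Theta_i^2+\Theta_{i-1}\Theta_{i+1}\qquad\text{and}\qquad\Fitt^i_R(Y)^2\]
have the same integral closure.
\end{enumerate}
\end{theorem}

Hence, in every core rank, the theta ideals determine $Y\otimes_R\OO$ up to isomorphism for every homomorphism from $R$ to a discrete valuation ring $\OO$. Over $\Lambda$ this is finer than a comparison up to finite index: the ideals $\Lambda$, $(p,X)$ and $(p,X^2)$ have different integral closures.

Finally, Theorem \ref{D} proves the comparison up to finite index of \cite[Theorem 1.1]{Ang26} without (Free), and without the hypothesis (H2) on second cohomology made there.

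\subsection{Relation with the existing literature}

For self-injective rings, the inclusion $\Theta_i\subset\Fitt^i$ is in \cite[Theorem 5.2]{BSS}, as is equality when $i=0$ or $R$ is principal. Stark systems, by contrast, compute all Fitting ideals over Gorenstein rings \cite{BS,Sak18}. Ohshita \cite{Ohs} compared ideals of derivative classes with higher Fitting ideals over power series rings, in order to find pseudo-isomorphism classes.

Kolyvagin systems of rank zero were studied by Sakamoto \cite{Sak21}. Over a discrete valuation ring, Angurel \cite{Ang25} showed that $\Theta_i=\Fitt^i$ cannot fail for two consecutive indices, and Kurihara and Sakamoto \cite{KS} proved a structure theorem for self-dual representations. Theorem \ref{C}(ii) extends the first of these results to arbitrary rings. Such an extension to Iwasawa modules is asked for in \cite[\S1.2]{Ang26}. Anticyclotomic Selmer groups are treated in \cite{DLV} with bipartite Euler systems.

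Our results correct some statements of \cite{Ang26}. The ideals $\mathbf\Theta_i$ defined there measure the divisibility of a class inside its own Selmer group. They contain $\Theta_i$ with finite index, but can be larger. Example \ref{ex:finite} satisfies the hypotheses of \cite[Theorem 1.2 and Corollary 1.3]{Ang26} and has $Y\cong\F_p$ and $\mathbf\Theta_0=\Lambda$, so both statements fail. By Theorem \ref{B}, replacing $\mathbf\Theta_i$ by $\Theta_i$ does not restore the equality, and the version over $\Lambda/(p^n,X^n)$ in \cite[\S9.3]{Ang26} fails too. The proofs there use that an injection with torsion-free cokernel stays injective modulo any ideal \cite[\S4.4]{Ang26}. This is true for principal ideals, but the map $\Lambda\to\Lambda^2$, $1\mapsto(p,X)$, vanishes modulo $\m$. We therefore adopt the framework of \cite{Ang26}, which rests on Sweeting's patched cohomology \cite{Swe}, and prove the properties of Kolyvagin systems that we need.

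\subsection{Structure}

\S\ref{sec:selmer} fixes the setting. \S\ref{sec:algebra} studies an ideal of minors of an arbitrary matrix, and \S\ref{sec:kol} constructs primitive systems. In \S\ref{sec:fitt} we relate $\Theta_i$ to that ideal of minors and prove Theorems \ref{A} and \ref{C}. \S\ref{sec:iwasawa} concerns the Iwasawa algebra. Theorem \ref{B} is proved in \S\ref{sec:app}.

\section{Patched Selmer groups}\label{sec:selmer}

\subsection{Setting}

Let $T$ be a free $R$-module of finite rank with a continuous $R$-linear action of $G_K$, ramified at finitely many places. Put $\mu=\mu_{p^n}$ if $R$ has characteristic $p^n$, and $\mu=\mu_{p^\infty}$ otherwise. Fix a Galois extension $L/K$ such that $G_L$ acts trivially on $T$ and $\mu$. The following is in force throughout.

\begin{assBI}\leavevmode
\begin{itemize}
\item (T1) $\Tb$ is irreducible over $k$, and $H^0(K,\Tb)=H^0(K,\Tb^*)=0$.
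\item (T2) There is $\tau\in G_{K(\mu)}$, which we fix, with $T/(\tau-1)T\cong R$.
\item (T3) $H^1(L/K,\Tb)=H^1(L/K,\Tb^*)=0$.
\end{itemize}
\end{assBI}

As in \cite{MR04}, (T3) is imposed on the residual representations. The field $\mathrm{End}_{k[G_K]}(\Tb)$ acts on the line $\Tb/(\tau-1)\Tb$, so it equals $k$. For an $R$-module $M$ of finite length, write $T_M=T\otimes_RM$. Then $T_M^*=T'\otimes_RM^\vee$, where $T'=\Hom_R(T,R)(1)$ also satisfies (BI).

The Selmer structure $\FF$ consists of a finite set $\Sigma$ of places, containing the archimedean, $p$-adic and ramified ones, and of submodules $H^1_\FF(K_w,T)\subset H^1(K_w,T)$ for $w\in\Sigma$. The local condition on $T_M$ is the image of $H^1_\FF(K_w,T)\otimes M$, and the one on $T_M^*$ is its annihilator. We write $H^1_{/\FF}=H^1/H^1_\FF$.

Fix a non-principal ultrafilter $\UU$ on $\mathbb N$. An \emph{ultraprime} is a sequence of primes of $K$, up to equality for $\UU$-many indices. Let $\kn=(n_j)$ be a finite product of ultraprimes and let $N$ be a finite Galois module unramified outside $\Sigma$. Following \cite{Swe}, $\bH^1(K^{\Sigma\kn}/K,N)$ is the ultraproduct of the groups $H^1(K^{\Sigma n_j}/K,N)$, where $K^{\Sigma n_j}$ is the maximal extension unramified outside $\Sigma$ and $n_j$. Local groups and Selmer groups are defined in the same way. The factors have bounded order, so each ultraproduct is finite and isomorphic to $\UU$-many of its factors. For $T$ and $T^*$ one takes inverse and direct limits. Ultraproducts and limits of finite groups are exact, so long exact sequences and global duality \cite[Theorem 2.3.4]{MR04} remain valid.

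\begin{definition}
An ultraprime $\ku=(\ell_j)\notin\Sigma$ is a \emph{Kolyvagin ultraprime} if, in each finite Galois subextension of $L/K$, $\UU$-many $\ell_j$ are unramified with Frobenius conjugate to $\tau$. We write $\PP$ for the set of these, $\NN$ for the set of their square-free products, and $\nu(\kn)$ for the number of factors of $\kn\in\NN$.
\end{definition}

Let $\ku\in\PP$. By \cite[Lemma 1.2.1]{MR04}, evaluation at Frobenius identifies the unramified part of $\bH^1(K_\ku,T_M)$ with $T_M/(\tau-1)T_M\cong M$, and the quotient is isomorphic to $T_M^{\tau=1}\cong M$, functorially in $M$. So $\bH^1(K_\ku,T)$ is free of rank two, and $\bH^1(K_\ku,T_M)=\bH^1(K_\ku,T)\otimes M$. Fix a basis $f_\ku,s_\ku$ of the linear forms on $\bH^1(K_\ku,T)$ such that $\ker s_\ku$ is the unramified part. We call $\ker f_\ku$ the \emph{transverse} condition. The usual choice takes it from the ray class field and makes $f_\ku$ and $s_\ku$ correspond under the finite-singular map. Our proofs apply to any choice. We apply $f_\ku$ and $s_\ku$ to global classes after localisation.

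A \emph{modification} of $\FF$ is a structure $\GG=\FF^\kb_\ka(\kc)$ with $\ka\kb\kc\in\NN$. It is strict at $\ka$, relaxed at $\kb$ and transverse at $\kc$. Put
\[Y_\GG=\bH^1_{\GG^*}(K,T^*)^\vee,\qquad Y(\kn)=Y_{\FF(\kn)}.\]
No non-zero subquotient of a power of $T^*$ has a non-zero $G_K$-invariant. Taking cohomology of $0\to\Tb^*\to T^*\to(T^*)^n$, where the last map is given by generators of $\m$, we find that $Y_\GG/\m Y_\GG$ is dual to $\bH^1_{\GG^*}(K,\Tb^*)$. In particular $Y_\GG$ is finitely generated, and $Y/\m Y=\Hom_k(S^*,k)$.

\subsection{Chebotarev density theorem}

The arguments here are variants of those of \cite[\S3.6]{MR04}. For a cocycle $z$ with values in $N$, let $\bar z$ be its composite with $N\to N/(\tau-1)N$.

\begin{lemma}\label{lem:cocycle}
Let $N$ be a finite direct sum of modules of the form $T_M$ or $T_M^*$, and let $z:G_K\to N$ be a cocycle.
\begin{enumerate}[(i)]
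\item $\bar z(\tau G_L)=\bar z(G_L)$.
\item If $N$ is $T_M$ or $T_M^*$ and $z$ is not a coboundary, then $\bar z(G_L)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\F_p[G_K]$-modules $\Tb$ and $\Tb^*$ are semisimple, because their socles are stable under $k$. So (T3) and d\'evissage give $H^1(L/K,N')=0$ for every $\Z_p[G_K]$-subquotient $N'$ of $N$.

The group $N_0=z(G_L)$ is stable under $G_K$. Modulo $N_0$ the cocycle $z$ factors through $\Gal(L/K)$, hence is a coboundary. Thus $\bar z(\tau)\in\bar z(G_L)$. As $\bar z(\tau g)=\bar z(\tau)+\bar z(g)$ for $g\in G_L$, this proves (i).

In (ii) we may assume $N=T_M$. Since $H^1(L/K,N)=0$, we have $N_0\ne0$. The $R$-span of $N_0$ contains a simple $R[G_K]$-module. This has the form $\Tb\otimes x$ with $0\ne x\in M[\m]$, so it has non-zero image in $N/(\tau-1)N=M$.
\end{proof}

\begin{proposition}\label{prop:cheb}
Let $c_1,\dots,c_t$ be non-zero global patched classes, each with coefficients in some $T_M$ or $T_M^*$. If $t\le p$, there are infinitely many $\ku\in\PP$ at which every $c_l$ is unramified and has non-zero localisation.
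\end{proposition}

\begin{proof}
Write $L$ as an increasing union of finite Galois extensions $L_j$, and represent $c_l$ by cocycles $c_{l,j}$. For $\UU$-many $j$ none of them is a coboundary. For such $j$, the kernels of the maps $\bar c_{l,j}|_{G_L}$ are $t\le p$ subgroups of index at least $p$, so they do not cover $G_L$. Lemma \ref{lem:cocycle}(i), applied to $(c_{1,j},\dots,c_{t,j})$, gives $g_j\in G_L$ with $\bar c_{l,j}(\tau g_j)\ne0$ for all $l$. Take a finite Galois extension containing $L_j$ through which these cocycles and the Galois actions factor. Choose a prime $\ell_j$ unramified in it with Frobenius $\tau g_j$. Then $\ku=(\ell_j)$ works, and each $\ell_j$ can be chosen outside any finite set.
\end{proof}

\subsection{Weak core vertices}

Suppose that $\GG$ is not modified at $\ku\in\PP$. Global duality and the form $s_\ku$ give an element $v_\ku\in Y_\GG$ with
\[Y_{\GG^\ku}=Y_\GG/Rv_\ku .\]
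A class $d\in Y_\GG^\vee$ kills $Rv_\ku$ if and only if $\loc_\ku d=0$. By Proposition \ref{prop:cheb}, the $v_\ku$ generate $Y$.

We call $\kd\in\NN$ a \emph{weak core vertex} if $Y_{\FF^\kd}=0$, and then write $H_\kd=\bH^1_{\FF^\kd}(K,T)$. There is a weak core vertex with exactly $a$ factors, and every multiple of a weak core vertex is one. If $\GG=\FF^\kb_\ka(\kc)$ and $\ka\kb\kc\mid\kd$, global duality gives an exact sequence
\begin{equation}\label{eq:pres}
0\to\bH^1_\GG(K,T)\to H_\kd\xrightarrow{\ \psi_\GG\ }R^{\nu(\kd)+\nu(\ka)-\nu(\kb)}\to Y_\GG\to0 .
\end{equation}
The coordinates of $\psi_\GG$ are the $f_\ku$ for $\ku\mid\ka\kc$ and the $s_\ku$ for $\ku\mid\kd/\kb\kc$. In particular, if $\kd\mid\kd'$, then $H_{\kd'}/H_\kd$ is free, with coordinates $s_\ku$ for $\ku\mid\kd'/\kd$.

\begin{assFree}
The \emph{core rank} $r=\dim_kS-\dim_kS^*$ is non-negative. For each weak core vertex $\kd$, the module $H_\kd$ is free and $H_\kd/\m H_\kd\to\bH^1_{\FF^\kd}(K,\Tb)$ is bijective.
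\end{assFree}

Global duality for $\Tb$ then shows that $H_\kd$ has rank $r+\nu(\kd)$.

\begin{proposition}\label{prop:free}
If $r\ge0$, each of the following conditions implies (Free).
\begin{enumerate}[(a)]
\item For $w\in\Sigma$, the functor $M\mapsto H^1_{/\FF}(K_w,T_M)$ preserves injections.
\item The prime $p$ is odd and, for finite $w\in\Sigma$, the module $H^1_{/\FF}(K_w,T)$ is free and $H^2(K_w,T)$ has projective dimension at most one.
\item The ring $R$ is self-injective and $H_\kd$ is free for one weak core vertex $\kd$.
\end{enumerate}
\end{proposition}

For $R=\Lambda$, condition (b) is the local hypothesis (Prop) of \cite[\S9.2]{Ang26}. Condition (c) follows from \cite[Hypothesis 4.2]{BSS}.

\begin{proof}
(a) Put $\Phi(M)=\bH^1_{\FF^\kd}(K,T_M)$. By the hypothesis and the vanishing of global invariants, $\Phi$ is left exact. A surjection $R^n\to M$ embeds the dual Selmer group of $T_M$ in that of $T^n$, which is zero. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} therefore reads
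\[\len\Phi(M)=\nu(\kd)\len M+\sum_{w\in\Sigma}\bigl(\len H^1_\FF(K_w,T_M)-\len H^0(K_w,T_M)\bigr).\]
By the hypothesis, a short exact sequence of modules $M$ gives a six-term exact sequence of the groups $H^0(K_w,-)$ and $H^1_\FF(K_w,-)$, with zero at both ends. So $\len\Phi$ is additive, and $\Phi$ is exact. On $R/\m^n$-modules, $\Phi$ is thus the tensor product with the free module $\Phi(R/\m^n)$. Passing to the limit gives (Free).

(b) There is a complex $P^0\to P^1\to P^2$ of finitely generated free modules that computes the cohomology of $T$ at $w$, and that of $T_M$ after tensoring with $M$ \cite[\S\S3.4, 4.2]{Nek}. Let $Q$ be the quotient of $P^1$ by the cocycles whose classes lie in $H^1_\FF(K_w,T)$. It is an extension of the image of $P^1\to P^2$ by $H^1_{/\FF}(K_w,T)$. Both are free, so $Q$ is free. Since $H^1_{/\FF}(K_w,T_M)=\ker(Q\otimes M\to P^2\otimes M)$, condition (a) holds.

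(c) All $H_\kd$ are free, because the quotients $H_{\kd'}/H_\kd$ are. A generator of $R[\m]$ gives an embedding $\Tb\to T$, and so maps
\[H_\kd/\m H_\kd\to\bH^1_{\FF^\kd}(K,\Tb)\hookrightarrow H_\kd[\m].\]
The composite is bijective, hence so is the first map.
\end{proof}

\section{Algebraic preliminaries}\label{sec:algebra}

In this section $a\ge h\ge0$ and $r\ge0$ are arbitrary integers, $0\le i\le a$, and $B$ is a non-zero commutative ring.

\subsection{Linked minors}

Let $A$ be an $a\times(a+r)$ matrix over $B$, and let $F_i(A)=\Fitt^i_B(\coker A)$ be the ideal of its minors of size $a-i$. Define
\begin{align*}
\mu_A:\ \textstyle\bigwedge^{i+r}B^{a+r}\otimes\bigwedge^iB^a&\longrightarrow F_i(A),\\
(u_1\wedge\dots\wedge u_{i+r})\otimes(v_1\wedge\dots\wedge v_i)&\longmapsto\det\begin{pmatrix}A&V\\U&0\end{pmatrix},
\end{align*}
where $U$ has rows $u_j$ and $V$ has columns $v_j$. Up to signs, $\mu_A$ sends the standard basis to the minors of size $a-i$. So it is surjective.

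\begin{definition}
A pair $(u,v)\in B^{a+r}\times B^a$ is \emph{linked} if $u$ and $v$ have the same first $h$ coordinates. Let $W_i(B)$ be the span of the tensors above in which $(u_j,v_j)$ is linked for every $j\le i$. Put $J_i(A)=\mu_A(W_i(B))$.
\end{definition}

\begin{lemma}\label{lem:polar}
Let $\Gamma$ be an additive group of linked pairs that spans all linked pairs over $B$. Then $W_i(B)$ is spanned by the tensors with all $(u_j,v_j)\in\Gamma$. In particular, $W_i(B)$ is spanned by the image of $W_i(\Z)$, and $J_i(A)$ is compatible with change of rings.
\end{lemma}

\begin{proof}
The tensors depend linearly on each $q(u_j,v_j)=u_j\otimes v_j$. Since $q$ is quadratic, $q(\sum b_l\gamma_l)$ is a linear combination of the $q(\gamma_l)$ and the $q(\gamma_l+\gamma_{l'})$.
\end{proof}

\begin{proposition}\label{prop:range}
We have $W_i(B)=\bigwedge^{i+r}B^{a+r}\otimes\bigwedge^iB^a$ if and only if $i=0$ or $i\ge h-r$.
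\end{proposition}

\begin{proof}
The case $i=0$ is trivial. Let $x_l$ and $y_j$ be the standard bases of $B^{a+r}$ and $B^a$, and put $Z=\{1,\dots,h\}$. Call $(l,j)$ \emph{allowed} unless $l$ and $j$ are distinct elements of $Z$. If $(l,j)$ is allowed, $x_l\otimes y_j$ is a linear combination of tensors $u\otimes v$ with $(u,v)$ linked. Indeed, either $(x_l,y_j)$ is linked, or exactly one of $l,j$ lies in $Z$. If it is $j$, use the linked pairs $(x_l+x_j,y_j)$ and $(x_j,y_j)$. The other case is symmetric.

Suppose $i+r\ge h$, and consider a basis vector $x_I\otimes y_J$ with $|I|=i+r$ and $|J|=i$. It suffices to find an injection $\sigma:J\to I$ with every $(\sigma(j),j)$ allowed. Let $\sigma$ be the identity on $I\cap J\cap Z$. Since
\[|(J\cap Z)\setminus I|\le h-|I\cap Z|\le|I\setminus Z|,\]
we can send $(J\cap Z)\setminus I$ injectively to $I\setminus Z$. Any injective extension to $J$ will do.

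Suppose now $i\ge1$ and $i+r<h$. Let a prime denote projection to the first $h$ coordinates. The linear map
\[\alpha\otimes(v_1\wedge\dots\wedge v_i)\longmapsto\sum_j(-1)^j(v_j'\wedge\alpha')\otimes(v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_i),\]
with values in $\bigwedge^{i+r+1}B^h\otimes\bigwedge^{i-1}B^a$, kills $W_i(B)$, because there $v_j'=u_j'$ is a factor of $\alpha'$. It does not kill $(x_1\wedge\dots\wedge x_{i+r})\otimes(y_1\wedge\dots\wedge y_{i-1}\wedge y_{i+r+1})$.
\end{proof}

\subsection{Integral dependence}

We abbreviate $F_i=F_i(A)$ and $J_i=J_i(A)$.

\begin{proposition}\label{prop:dvr}
Let $B=\OO$ be a discrete valuation ring. If $r\ge1$, then $J_i=F_i$. If $r=0$ and $0<i<a$, then
\[J_i^2+J_{i-1}J_{i+1}=F_i^2\supset F_{i-1}F_{i+1}.\]
\end{proposition}

\begin{proof}
Let $\pi$ be a uniformiser, and view $A$ as a map $P\to Q$ of free modules. Write $\coker A\cong\bigoplus_{j=1}^a\OO/\pi^{d_j}$, with \emph{exponents} $\infty\ge d_1\ge\dots\ge d_a\ge0$ and $\pi^\infty=0$. Then $F_i$ is generated by $\pi^{d_{i+1}+\dots+d_a}$.

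Call $i$ \emph{good} if there are linked pairs $(u_j,v_j)$, for $j\le i$, such that the $u_j$ are part of a basis of $\Hom(P,\OO)$, the $v_j$ are part of a basis of $Q$, and the induced map
\[A':\ P'=\bigcap_j\ker u_j\longrightarrow Q'=Q/\langle v_1,\dots,v_i\rangle\]
has exponents $d_{i+1},\dots,d_a$. In that case, choosing $u_{i+1},\dots,u_{i+r}$ among the remaining basis vectors shows that $J_i$ contains the maximal minors of $A'$. So $J_i=F_i$ for good $i$.

The index $0$ is good. Let $i<a$ be good and put $d=d_{i+1}$. The module of linked pairs maps onto $\Hom(P',\OO)$ and onto $Q'$.

\emph{Suppose that $A'$ is not injective}, as is always the case if $r\ge1$. Take $x\in\ker A'$ outside $\pi P'$. Diagonalise $A'$ and let $y$ be the coordinate on $Q'$ belonging to $d$. A module is not a union of two proper submodules, so there is a linked pair $(u,v)$ such that $u(x)$ and $y(v)$ are units. Then $P'=\ker(u|_{P'})\oplus\OO x$, so the map $\ker(u|_{P'})\to Q'/\OO v$ has cokernel $(\coker A')/\OO v$. As $d$ is the largest exponent, this is $\bigoplus_{j>i+1}\OO/\pi^{d_j}$. Hence $i+1$ is good. This settles the case $r\ge1$.

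\emph{Suppose that $A'$ is injective}, so that $r=0$. Then $C=\pi^dA'^{-1}$ maps $Q'$ to $P'$ and is non-zero modulo $\pi$. So the bilinear form
\[\bigl((u,v),(\tilde u,\tilde v)\bigr)\longmapsto u(C\tilde v)\bmod\pi\]
on linked pairs is non-zero. Either it has a non-zero diagonal value, or it is alternating and has an invertible Gram matrix of size two. Thus there are $t\in\{1,2\}$ linked pairs with invertible Gram matrix. Let $U:P'\to\OO^t$ be given by their first components, and let $Q_1\subset Q'$ be spanned by their second components. Since $UC:Q_1\to\OO^t$ is bijective,
\[P'=CQ_1\oplus\ker U,\qquad Q'=Q_1\oplus\ker(UC).\]
The map $A'$ respects these decompositions, and on the first summands it is $\pi^d$ times an isomorphism. Hence $d_{i+1}=d_{i+t}$ and $i+t$ is good.

Now let $r=0$ and $0<i<a$. The inequality $d_i\ge d_{i+1}$ gives $F_{i-1}F_{i+1}\subset F_i^2$. If $i$ is good, then $J_i^2=F_i^2$. If not, then $i-1$ and $i+1$ are good and $d_i=d_{i+1}$, so $J_{i-1}J_{i+1}=F_i^2$.
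\end{proof}

\begin{corollary}\label{cor:integral}
There is an $N$, depending only on $a$ and $r$, such that the following holds for all $B$ and $A$. If $r\ge1$, then $F_i^{N+1}=J_iF_i^N$. If $r=0$, $0<i<a$ and $G_i=F_i^2+F_{i-1}F_{i+1}$, then
\[G_i^{N+1}=(J_i^2+J_{i-1}J_{i+1})\,G_i^N=F_i^2\,G_i^N.\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:polar}, it suffices to treat the generic matrix over a polynomial ring over $\Z$, for the finitely many values of $h$ and $i$. Let $I\subset I'$ be ideals of a noetherian domain that generate the same ideal in every discrete valuation ring containing it. Then $I'^{N+1}=II'^N$ for all large $N$ \cite[Theorem 6.8.3 and Corollary 1.2.5]{HS}. Now apply Proposition \ref{prop:dvr}.
\end{proof}

\section{Kolyvagin systems}\label{sec:kol}

Unless (Free) is mentioned, this section assumes only that there is an $r\ge0$ such that every $H_\kd$ is free of rank $r+\nu(\kd)$.

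\subsection{Primitive systems and theta ideals}\label{sec:def}

Let $\HH=\bigcup_\kd H_\kd$, a directed union along split inclusions. The \emph{content} $\cont(x)$ of $x\in\bigwedge^r\HH$ is the ideal generated by its coordinates in a basis of any $\bigwedge^rH_\kd$ containing it. The forms $f_\ku$ and $s_\ku$ act on exterior powers by contraction.

\begin{definition}\label{def:kol}
For $r\ge1$, a \emph{Kolyvagin system} is a family $\kappa=(\kappa_\kn)_{\kn\in\NN}$ in $\bigwedge^r\HH$ such that, whenever $\ku\nmid\kn$,
\[s_\ku\kappa_\kn=0,\qquad f_\ku\kappa_{\kn\ku}=0,\qquad s_\ku\kappa_{\kn\ku}=f_\ku\kappa_\kn .\]
\end{definition}

We recall the regulator of a Stark system \cite{MR16,BS}. For a weak core vertex $\kd$, contraction by $s_\ku$ is an isomorphism $\det H_{\kd\ku}\to\det H_\kd$. So we can choose generators $\varepsilon_{\ku_1,\dots,\ku_t}$ of $\det H_{\ku_1\cdots\ku_t}$, for all weak core vertices, which are alternating in the indices and satisfy $s_\ku\varepsilon_{\ku_1,\dots,\ku_t,\ku}=\varepsilon_{\ku_1,\dots,\ku_t}$. They are unique up to a common unit. For $\kn\mid\ku_1\cdots\ku_t$, set
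\[
\kappa_\kn=g_{\ku_1}\cdots g_{\ku_t}\,\varepsilon_{\ku_1,\dots,\ku_t},\qquad g_\ku=\begin{cases}-f_\ku&\text{if }\ku\mid\kn,\\ s_\ku&\text{if }\ku\nmid\kn.\end{cases}
\]
Contractions anticommute and have square zero. Hence $\kappa_\kn$ depends neither on the weak core vertex nor on its ordering, and for $r\ge1$ the family $\kappa$ is a Kolyvagin system.

\begin{definition}
A family obtained in this way is a \emph{primitive system}. For any family $\kappa$ put
\[\Theta_i(\kappa)=\sum_{\nu(\kn)=i}\cont(\kappa_\kn).\]
We write $\Theta_i$ for the common value on primitive systems.
\end{definition}

For $r=0$ the $\kappa_\kn$ lie in $R$. They are the analogues of the elements $\delta_n$ attached to a Kolyvagin system of rank zero \cite[\S2]{KS}.

If $\kappa$ is primitive, the coordinates of $\kappa_\kn$ are the maximal minors of $\psi_{\FF(\kn)}$, up to units. By \eqref{eq:pres},
\begin{equation}\label{eq:theta}
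\cont(\kappa_\kn)=\Fitt^0_R(Y(\kn)),\qquad\Theta_i=\sum_{\nu(\kn)=i}\Fitt^0_R(Y(\kn))\subset\Fitt^i_R(Y).
\end{equation}
The inclusion holds because $Y(\kn)$ maps onto $Y_{\FF^\kn}$, which is the quotient of $Y$ by $i$ elements.

\begin{remark}\label{rem:classical}
In the setting of \cite{BSS}, both $R$ and $L/K$ are finite. Kolyvagin primes are then constant Kolyvagin ultraprimes. With the usual transverse conditions, $Y(\kn)\cong Y(n_j)$ for $\UU$-many $j$, where $\kn=(n_j)$. So the sum in \eqref{eq:theta} may be restricted to ordinary primes. By \cite[Theorem 5.2]{BSS}, it is the ideal $I_i(\kappa)$ attached there to a basis $\kappa$ of the module of Kolyvagin systems.
\end{remark}

\subsection{The module of Kolyvagin systems}

We check that primitive systems are the generators of the module of Kolyvagin systems. For self-injective rings this is in \cite[Theorem 5.2]{BSS}; see also \cite{Buy} for $\Lambda$.

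Call a prime ideal $\p$ of $R$ \emph{visible} if $H_\kd/\p H_\kd\to\bH^1(K^{\Sigma\kd}/K,T/\p T)$ is injective for all weak core vertices $\kd$. Under (Free), $\m$ is visible. Fix a visible $\p$, and let $\Bbbk$ be the fraction field of $R/\p$.

\begin{lemma}\label{lem:step}
\begin{enumerate}[(i)]
\item Any $p$ or fewer conditions of the following kinds are met by infinitely many $\ku\in\PP$: that $f_\ku(x)\ne0$, for a given non-zero $x\in\HH\otimes\Bbbk$; that $\lambda(v_\ku)\ne0$, for a given non-zero linear form $\lambda$ on some $Y_\GG\otimes\Bbbk$.
\item Let $B$ be an $R$-algebra, and suppose that $\GG$ is not modified at $\ku$. If $f_\ku$ takes a unit value on $\ker(\psi_\GG\otimes B)$, then $Y_{\GG(\ku)}\otimes B\cong(Y_\GG/Rv_\ku)\otimes B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After scaling, $x$ comes from $H_\kd\setminus\p H_\kd$. By visibility it gives a non-zero class with coefficients in $T/(\p+\m^n)T$, for some $n$. After scaling, $\lambda$ maps $Y_\GG$ to $R/\p$. Composing with a suitable continuous character of $R/\p$ gives a non-zero class in $Y_\GG^\vee$, which comes from some $T^*[\m^n]$. Apply Proposition \ref{prop:cheb} to these classes. For the second kind, note that $\bH^1(K_\ku,T^*[\m^n])\to\bH^1(K_\ku,T^*)$ is injective, being dual to a surjection.

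(ii) We have $\psi_{\GG(\ku)}=(\psi_{\GG^\ku},f_\ku)$, and over $B$ its image contains $(0,1)$.
\end{proof}

Let $\widetilde S_\GG\subset\HH\otimes\Bbbk$ and $\widetilde Y_\GG=Y_\GG\otimes\Bbbk$ be the kernel and cokernel of $\psi_\GG\otimes\Bbbk$. The difference of their dimensions is $r$ for $\GG=\FF(\kn)$, and $r-1$ for $\GG=\FF_\kq(\kn)$. Assume $r\ge1$, so that $\widetilde S_{\FF(\kn)}\ne0$. By Lemma \ref{lem:step}, for every $\kn$ there is a $\ku$ with
\begin{equation}\label{eq:drop}
\dim\widetilde Y_{\FF(\kn\ku)}=\max\bigl(0,\dim\widetilde Y_{\FF(\kn)}-1\bigr).
\end{equation}
So there are \emph{core vertices at $\p$}, meaning $\kn\in\NN$ with $\widetilde Y_{\FF(\kn)}=0$. The next proof is the connectedness argument of \cite[\S4.3]{MR04}.

\begin{lemma}\label{lem:rigid}
Let $p\ge5$ and $r\ge1$. A family $\kappa$ in $\bigwedge^r(\HH\otimes\Bbbk)$ that satisfies the relations of Definition \ref{def:kol} and vanishes at one core vertex is zero.
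\end{lemma}

\begin{proof}
We have $\kappa_\kn\in\bigwedge^r\widetilde S_{\FF(\kn)}$. Call $\kn$ and $\kn\kq$ \emph{adjacent} if $\widetilde Y_{\FF_\kq(\kn)}=0$. Then both are core vertices and $\dim\widetilde S_{\FF_\kq(\kn)}=r-1$. So $f_\kq$ is injective on the line $\bigwedge^r\widetilde S_{\FF(\kn)}$, and $s_\kq$ on the line $\bigwedge^r\widetilde S_{\FF(\kn\kq)}$. Thus $\kappa_\kn=0$ if and only if $\kappa_{\kn\kq}=0$. By counting dimensions, a core vertex $\kn$ is adjacent to $\kn\ku$ as soon as $f_\ku(\widetilde S_{\FF(\kn)})\ne0$.

We claim that a core vertex $\kn\kq$ is connected to $\kn\ku$ once $\ku$ meets at most two conditions as in Lemma \ref{lem:step}(i). Put $\GG=\FF_\kq(\kn)$. If $\widetilde Y_\GG=0$, require $f_\ku(\widetilde S_{\FF(\kn)})\ne0$ and use the path $\kn\kq,\kn,\kn\ku$. Otherwise $\widetilde S_\GG=\widetilde S_{\FF(\kn\kq)}$ and $\dim\widetilde Y_\GG=1$. Require $f_\ku(\widetilde S_\GG)\ne0$ and $v_\ku\ne0$ in $\widetilde Y_\GG$. Then $\widetilde Y_{\GG(\ku)}=0$, and $\kn\kq,\kn\kq\ku,\kn\ku$ is a path.

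Take two core vertices. Moving one of them to larger adjacent vertices, we may assume that they have equally many factors. If they differ, choose in each a factor not dividing the other. As $4\le p$, the claim lets us replace both factors by the same new $\ku$. By induction the two vertices are connected. So $\kappa$ vanishes at all core vertices.

Suppose that $\kappa_\kn\ne0$, with $\dim\widetilde Y_{\FF(\kn)}>0$ minimal. Contracting $\kappa_\kn$ with $r-1$ suitable forms gives a non-zero $x\in\widetilde S_{\FF(\kn)}$. Choose $\ku$ with $f_\ku(x)\ne0$ and $v_\ku\ne0$ in $\widetilde Y_{\FF(\kn)}$. Then $s_\ku\kappa_{\kn\ku}=f_\ku\kappa_\kn\ne0$, and Lemma \ref{lem:step}(ii) contradicts minimality.
\end{proof}

\begin{theorem}\label{th:rankone}
Assume (Free), $p\ge5$ and $r\ge1$. Then the module of Kolyvagin systems is free of rank one, and its generators are the primitive systems.
\end{theorem}

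\begin{proof}
Let $\kappa$ be primitive and let $\kc$ be a core vertex at $\m$. Then $\psi_{\FF(\kc)}$ is surjective, so $\kappa_\kc$ is a basis of the submodule of $\bigwedge^r\HH$ killed by its coordinates. It remains to show that a Kolyvagin system $\kappa'$ with $\kappa'_\kc=0$ is zero. Suppose that all $\kappa'_\kn$ lie in $\m^n\bigwedge^r\HH$. Modulo $\m^{n+1}$, their components along a basis of $\m^n/\m^{n+1}$ are families as in Lemma \ref{lem:rigid}, so they vanish. Induction and Krull's intersection theorem give $\kappa'=0$.
\end{proof}

\section{Fitting ideals of the Selmer group}\label{sec:fitt}

We now assume (Free). The prime $p$ and the core rank $r\ge0$ are arbitrary.

Fix a weak core vertex $\kc$ with $\nu(\kc)=a$. For $\kd\in\NN$, let $R^\kd$ be the free module with basis $e_\ku$, for $\ku\mid\kd$. The presentation $H_\kc\to R^\kc\to Y\to0$ of \eqref{eq:pres} is minimal, so its first map vanishes modulo $\m$. Therefore
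\[H_\kc/\m H_\kc=S,\qquad R^\kc/\m R^\kc=\Hom_k(S^*,k).\]
Choose bases of $S$ and $S^*$ which, if $\Tb\cong\Tb^*$, begin with the same basis of $S\cap S^*$. Lift the first to $H_\kc$, and the dual of the second to $R^\kc$. We obtain an $a\times(a+r)$ matrix $A$ with entries in $\m$ and cokernel $Y$. Write $F_i=F_i(A)=\Fitt^i_R(Y)$.

\begin{theorem}\label{th:key}
For $0\le i\le a$,
\[\Theta_i+\m F_i=J_i(A)+\m F_i.\]
In particular, $\Theta_i=F_i$ if and only if $J_i(A)=F_i$.
\end{theorem}

For $\ku\in\PP$, let $\bar f_\ku\in k^{a+r}$ and $\bar v_\ku\in k^a$ be the linear forms on $S$ and $S^*$ induced by $f_\ku$ and $v_\ku$. The kernel of each is the kernel of $\loc_\ku$. Say that $\ku$ \emph{realises} a pair $(u,v)$ if $u\in k^\times\bar f_\ku$ and $v\in k^\times\bar v_\ku$.

\begin{lemma}\label{lem:realise}
Every $\ku\in\PP$ realises a linked pair. There is an additive group $\Gamma$ of linked pairs, spanning all linked pairs over $k$, each element of which is realised by infinitely many $\ku$.
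\end{lemma}

\begin{proof}
If $h=0$, all pairs are linked. Otherwise, the restrictions of $\bar f_\ku$ and $\bar v_\ku$ to $S\cap S^*$ have the same kernel, so they differ by a non-zero scalar. This proves the first assertion.

Let $\mathcal E=S+S^*\subset H^1(K,\Tb)$ if $\Tb\cong\Tb^*$, and $\mathcal E=S\oplus S^*$ otherwise. Linked pairs are the same as linear forms on $\mathcal E$. Identify the $\tau$-coinvariants of $\Tb$ and of $\Tb^*$ with $k$, compatibly in the first case. Each $g\in G_L$ gives a linear form $\phi_g$ on $\mathcal E$, with $\phi_g(c)=\bar c(g)$ for $c$ in $S$ or $S^*$. Let $\Gamma$ be the group of these forms.

To see that $\Gamma$ spans, we show that no non-zero element of $\mathcal E$ is killed by every $\phi_g$. In the first case this is Lemma \ref{lem:cocycle}(ii). In the second, let $(c,d)\ne0$. By (T3), the $k$-span of $(c,d)(G_L)$ is a non-zero submodule of $\Tb\oplus\Tb^*$. The two summands are simple and not isomorphic, so the span contains one of them. Hence $\bar c+\bar d$ does not vanish on $G_L$.

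Let $g\in G_L$. Apply Lemma \ref{lem:cocycle}(i) to a cocycle whose components represent bases of $S$ and $S^*$. It gives $g'\in G_L$ with $\bar c(\tau g')=\phi_g(c)$ for all $c$ in $S$ or $S^*$. As in Proposition \ref{prop:cheb}, choose $\ell_j$ with Frobenius $\tau g'$ on a finite Galois extension containing $L_j$ and the fields cut out by these cocycles. Then $(\ell_j)$ realises $\phi_g$.
\end{proof}

\begin{lemma}\label{lem:border}
If $\nu(\kn)=i$, then $Y(\kn)$ is the cokernel of a matrix
\[\begin{pmatrix}A&V\\U&D\end{pmatrix}\]
of size $(a+i)\times(a+r+i)$. The rows of $U$ reduce to the $\bar f_\ku$ and the columns of $V$ to the $-\bar v_\ku$, for $\ku\mid\kn$.
\end{lemma}

\begin{proof}
Let $\kd$ be the least common multiple of $\kc$ and $\kn$. Write $s=(s_\ku)_{\ku\mid\kd}$ and $f=(f_\ku)_{\ku\mid\kn}$. By \eqref{eq:pres}, $Y(\kn)$ is the cokernel of
\[H_\kd\oplus R^\kn\to R^\kd\oplus R^\kn,\qquad(x,y)\mapsto(s(x)-y,\ f(x)).\]
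The map $H_\kd\to R^{\kd/\kc}$ is onto, with kernel $H_\kc$. So for $\ku\mid\kn$ we can choose $x_\ku\in H_\kd$ with $s(x_\ku)-e_\ku\in R^\kc$. The component of the displayed map in $R^{\kd/\kc}$ is onto, with kernel $H_\kc\oplus\bigoplus_{\ku\mid\kn}R\,(x_\ku,e_\ku)$. Hence $Y(\kn)$ is the cokernel of the induced map from this kernel to $R^\kc\oplus R^\kn$. Its matrix has the stated form, because $s(x_\ku)-e_\ku$ maps to $-v_\ku$ in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:key}]
The ideal $\Fitt^0_R(Y(\kn))$ is generated by the determinants obtained by appending $r$ arbitrary rows to the matrix of Lemma \ref{lem:border}. Write such a determinant as
\[\det\begin{pmatrix}A&V\\\widetilde U&\widetilde D\end{pmatrix},\]
and expand it along the last $i$ columns and the last $i+r$ rows. A term that uses $j$ entries of $\widetilde D$ uses $i-j$ entries of $V$, so it is a multiple of a minor of $A$ of size $a-i+j$. For $j\ge1$ it lies in $\m F_i$, since $A$ has entries in $\m$. Modulo $\m F_i$ we may therefore replace $\widetilde D$ by zero.

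Let $\bar\mu$ be the map to $F_i/\m F_i$ induced by $\mu_A$. By \eqref{eq:theta}, the image of $\Theta_i$ in $F_i/\m F_i$ is spanned by the elements
\[\bar\mu\bigl((\bar f_{\ku_1}\wedge\dots\wedge\bar f_{\ku_i}\wedge\omega)\otimes(\bar v_{\ku_1}\wedge\dots\wedge\bar v_{\ku_i})\bigr),\]
for distinct $\ku_1,\dots,\ku_i\in\PP$ and $\omega\in\bigwedge^rk^{a+r}$. By Lemmas \ref{lem:realise} and \ref{lem:polar}, this span is $\bar\mu(W_i(k))$, which is the image of $J_i(A)$. The last assertion follows from Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The inclusion is \eqref{eq:theta}. The equality follows from Theorem \ref{th:key} and Proposition \ref{prop:range}. If $r\ge1$ and $i\ge a$, then \eqref{eq:drop} at $\p=\m$ gives $\kn$ with $\nu(\kn)=i$ and $Y(\kn)=0$. So $\Theta_i=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In (i) we may assume $i\le a$. Corollary \ref{cor:integral} and Theorem \ref{th:key} give
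\[F_i^{N+1}=J_i(A)F_i^N\subset\Theta_iF_i^N+\m F_i^{N+1},\]
and Nakayama's lemma applies. An identity $I'^{N+1}=II'^N$ with $I\subset I'$ implies that $I$ and $I'$ have the same integral closure \cite[Corollary 1.2.5]{HS}.

In (ii), Theorem \ref{A} gives $\Theta_a=R$ and $\Theta_i\subset\m$ for $i<a$. Put $I=\Theta_i^2+\Theta_{i-1}\Theta_{i+1}\subset G_i$. By Theorem \ref{th:key}, $J_i^2+J_{i-1}J_{i+1}\subset I+\m G_i$. As before, $G_i^{N+1}=IG_i^N$. Also $G_i^{N+1}=F_i^2G_i^N$. So $I$ and $F_i^2$ both have the integral closure of $G_i$.
\end{proof}

\begin{corollary}\label{cor:fail}
Let $1\le i<h-r$. If $\Fitt^i_R(Y)$ cannot be generated by fewer than $\binom{a+r}{i+r}\binom ai$ elements, then $\Theta_i\ne\Fitt^i_R(Y)$.
\end{corollary}

\begin{proof}
The surjection $\bar\mu$ is then bijective. By Proposition \ref{prop:range}, $W_i(k)$ is a proper subspace of its domain.
\end{proof}

\section{Iwasawa Selmer groups}\label{sec:iwasawa}

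In this section $R=\Lambda$, and (Free) is not assumed. As in \cite{Ang26}, $\FF$ is called \emph{cartesian} if every $H^1_{/\FF}(K_w,T)$ is torsion-free, and its core rank is
\[r=\rank_\Lambda H^1_\FF(K,T)-\rank_\Lambda Y.\]
In that article $\kappa_\kn$ is an element of $\bigwedge^r\bH^1_{\FF(\kn)}(K,T)$. Its index $\ind(\kappa_\kn)$ is the ideal of values at $\kappa_\kn$ of the linear forms on this module, and $\mathbf\Theta_i(\kappa)=\sum_{\nu(\kn)=i}\ind(\kappa_\kn)$. We give a non-torsion module the characteristic ideal zero.

\begin{theorem}\label{D}
Let $p\ge5$, assume (BI), and let $\FF$ be cartesian of core rank $r\ge1$. Then the module of Kolyvagin systems is free of rank one, generated by a primitive system $\kappa$. We have
\[\mathbf\Theta_i(\kappa)=\sum_{\nu(\kn)=i}\ch_\Lambda Y(\kn),\]
and $\Theta_i$ has finite index both in $\mathbf\Theta_i(\kappa)$ and in $\Fitt^i_\Lambda(Y)$.
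\end{theorem}

\begin{proof}
\emph{Freeness and visibility.} Write $\bH^1(-)$ for $\bH^1(K^{\Sigma\kd}/K,-)$, and let $0\ne g\in\m$. By (T1), $\bH^1(T)$ has no $g$-torsion, and $\bH^1(T)/g$ embeds in $\bH^1(T/gT)$. Since $\FF$ is cartesian, $\bH^1(T)/H_\kd$ is torsion-free. So $H_\kd/gH_\kd$ embeds in $\bH^1(T/gT)$. Likewise the compact group $\bH^1(T/XT)$ has no $p$-torsion and is finite modulo $p$. Hence $H_\kd/XH_\kd$ is free of finite rank over $\Z_p$. As $H_\kd$ is compact and has no $X$-torsion, it is free over $\Lambda$ \cite[(5.3.19)]{NSW}. Its rank is $r+\nu(\kd)$ by \eqref{eq:pres}. So \S\ref{sec:kol} applies, and all primes of height at most one are visible.

\emph{Comparison of definitions.} The module $M=\bH^1_{\FF(\kn)}(K,T)$ is the kernel of a map of free $\Lambda$-modules, so it is free. At each prime of height one it is a direct summand of $H_\kd$. Thus $\bigwedge^rM$ and the submodule of $\bigwedge^rH_\kd$ killed by the coordinates of $\psi_{\FF(\kn)}$ agree in height one. Both are reflexive, so they are equal, and Definition \ref{def:kol} is the definition of \cite{Ang26}. For the same reason $\ind(\kappa_\kn)$ contains $\cont(\kappa_\kn)$ and agrees with it in height one (compare \cite[Proposition 2.1]{SK}).

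Let $\kappa$ be primitive. If $Y(\kn)$ is not torsion, then $\kappa_\kn=0$ by \eqref{eq:theta}. Otherwise $\bigwedge^rM\cong\Lambda$, so $\ind(\kappa_\kn)$ is principal, and it equals $\ch_\Lambda Y(\kn)$. This proves the assertions on $\mathbf\Theta_i(\kappa)$.

\emph{Primes of height one.} Let $\p$ be such a prime and let $\kn\in\NN$. The kernel of $\psi_{\FF(\kn)}\otimes\Lambda_\p$ is a non-zero direct summand. By Lemma \ref{lem:step}(i) there is a $\ku$ such that $f_\ku$ takes a unit value on it and, if $Y(\kn)_\p\ne0$, the element $v_\ku$ has a unit coordinate along a largest cyclic summand of $Y(\kn)_\p$. By Lemma \ref{lem:step}(ii), $Y(\kn\ku)_\p$ is $Y(\kn)_\p$ with that summand removed. Starting from $\kn=1$, after $i$ steps we reach $\kn$ with $\cont(\kappa_\kn)_\p=\Fitt^i_\Lambda(Y)_\p$. With \eqref{eq:theta}, this shows that $\Fitt^i_\Lambda(Y)/\Theta_i$ is finite.

\emph{Generators.} By Lemma \ref{lem:rigid} at the zero ideal, every Kolyvagin system is $\delta\kappa$ with $\delta$ in the fraction field of $\Lambda$. For large $i$ the ideal $\Theta_i$ has finite index in $\Lambda$, and $\delta\Theta_i\subset\Lambda$. Hence $\delta\in\Lambda$.
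\end{proof}

\section{Applications}\label{sec:app}

\subsection{Counterexamples from an elliptic curve}

Let $p\ge5$, and let $E$ be the curve $X_0(14)$, given by $y^2+xy+y=x^3+4x-6$. It is semistable, with discriminant $-2^67^3$, and $\#E(\Q)=\#E(\F_3)=6$. We use three facts about it.
\begin{enumerate}[(E1)]
\item The image of $G_\Q$ on $T_pE$ contains $\mathrm{SL}_2(\Z_p)$. Indeed, if the action on $E[p]$ were not surjective, $p$ would divide $\#E(\F_3)$ \cite[Proposition 21]{Ser72}. Now use \cite[Chapter IV, \S3.4]{Ser68}.
\item $E(\Q_\ell)[p]=0$ for $\ell\mid14p$. At $2$ and $7$, the Tamagawa numbers and the numbers $\ell\pm1$ are prime to $p$. If $p\ne7$, then $\#E(\F_p)$ is a multiple of $6$ smaller than $6p$, so it is prime to $p$. The formal groups have no $p$-torsion.
\item The $p$-Selmer group of $E/\Q$ is zero. The rank is zero, the analytic order of the Tate--Shafarevich group is $1$, and the $p$-part of the Birch and Swinnerton-Dyer formula holds \cite[Theorem 1.2]{Mil}.
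\end{enumerate}

Given $r\ge0$ and $a\ge h\ge0$, let $K$ be a layer of the cyclotomic $\Z_p$-extension $\Q_\infty/\Q$ of degree $m\ge2a+r$. Identify $\Lambda$ with $\Z_p[[\Gal(\Q_\infty/K)]]$. Let $R$ be a non-zero quotient of $\Lambda$, and let $T=T_pE\otimes R$ be the cyclotomic deformation. The Weil pairing identifies $\Tb=E[p]$ with $\Tb^*$.

Take $L=K(T)K'$, where $K'/K$ is any solvable Galois extension containing $\mu$. This covers the fields used in \cite{Ang26} and \cite{BSS}. Since $\mathrm{SL}_2(\Z_p)$ is topologically perfect, (E1) shows that $G_{K'(\mu_{p^\infty})}$ maps onto it. This gives (T1). A preimage of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ gives (T2). A preimage of $-1$ is central in $\Gal(L/K)$ and acts by $-1$ on $T$ and $T^*$, which gives (T3).

\begin{proposition}\label{prop:realise}
Let $A_0$ be any $a\times(a+r)$ matrix with entries in the maximal ideal of $R$. There is a Selmer structure $\FF$ on $T$, satisfying condition (b) of Proposition \ref{prop:free}, with invariants $r,a,h$ and with $Y\cong\coker A_0$.
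\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of places dividing $14p\infty$, and let $w_0$ be the unique place above $p$. Since $K/\Q$ is a $p$-extension, (E2) and local duality give $H^0(K_w,\Tb)=H^2(K_w,\Tb)=0$ for finite $w\in\Sigma$. By the local Euler characteristic formula, $H^1(K_w,T)=0$ for $w\in\Sigma\setminus\{w_0\}$. Moreover $\mathcal V=H^1(K_{w_0},T)$ is free of rank $2m$, with reduction $\overline{\mathcal V}=H^1(K_{w_0},\Tb)$.

The localisation map from $\overline H=H^1(K^\Sigma/K,\Tb)$ to $\overline{\mathcal V}$ is injective. Otherwise its kernel would contain a non-zero class fixed by the $p$-group $\Gal(K/\Q)$. As $E(K_{w_0})[p]=0$, this class would descend to a class over $\Q$ that is trivial at $p$. It is also trivial at $2$ and $7$ and unramified elsewhere, contradicting (E3).

So the structure that is relaxed at $\Sigma$ has trivial dual Selmer group. By Proposition \ref{prop:free}(b), $H=H^1(K^\Sigma/K,T)$ is free with reduction $\overline H$. Hence it is a direct summand of $\mathcal V$. By Poitou--Tate duality, $\overline H$ is its own orthogonal complement for the local pairing on $\overline{\mathcal V}$. We can therefore choose a basis $x_1,\dots,x_m,y_1,\dots,y_m$ of $\mathcal V$ such that the $x_j$ span $H$ and $\langle\bar x_j,\bar y_l\rangle=\delta_{jl}$. Let $x_j^*,y_j^*$ be the dual basis. Then $\bar y_j^*=\langle\bar x_j,\cdot\,\rangle$.

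Choose an injection $\sigma:\{1,\dots,a\}\to\{1,\dots,m\}$ with exactly $h$ values at most $a+r$. Let $\psi:\mathcal V\to R^{m-r}$ have coordinates
\[y^*_{\sigma(j)}+\sum_{l=1}^{a+r}(A_0)_{jl}\,x_l^*\quad(1\le j\le a),\qquad x_l^*\quad(a+r<l\le m).\]
They are independent modulo $\m$, so $\psi$ is onto. Define $\FF$ by $H^1_\FF(K_{w_0},T)=\ker\psi$. Then condition (b) holds, and global duality gives $Y\cong\coker(\psi|_H)\cong\coker A_0$. Finally,
\[S=\overline H\cap\ker\bar\psi=\langle\bar x_1,\dots,\bar x_{a+r}\rangle,\qquad S^*=\overline H\cap(\ker\bar\psi)^\perp=\langle\bar x_{\sigma(1)},\dots,\bar x_{\sigma(a)}\rangle.\]
For the second equality, note that $z\in\overline H$ lies in $S^*$ exactly when $\langle z,\cdot\,\rangle$ is a combination of the coordinates of $\bar\psi$. So the invariants are $r$, $a$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose distinct powers of two $n_{jl}$, for $j\le a$ and $l\le a+r$, and an integer $e$ exceeding all of them. Apply Proposition \ref{prop:realise} to the matrix with entries $p^{e-n_{jl}}X^{n_{jl}}$. Each minor of size $t=a-i$ is a signed sum of monomials $p^{te-n}X^n$, and $n$ determines which entries were multiplied. So no monomial occurs twice, within a minor or in different minors. The $\binom{a+r}{i+r}\binom ai$ minors are therefore linearly independent in $\m^{te}/\m^{te+1}$. This holds in $R=\Lambda/I$ for every $I\subset(p,X)^{ae+1}$. As $\m\Fitt^i_R(Y)\subset\m^{te+1}$, they form a minimal set of generators of $\Fitt^i_R(Y)$. Now apply Corollary \ref{cor:fail}.
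\end{proof}

\begin{example}\label{ex:finite}
Take $R=\Lambda$, $a=r=1$ and $A_0=(p\ \ X)$. The modules $H^2(K_w,T)$ vanish and the modules $H^1_{/\FF}(K_w,T)$ are free, so the hypotheses of \cite[Theorem 1.2]{Ang26} hold. The module $Y\cong\F_p$ is finite and non-zero. By Theorem \ref{D}, $\mathbf\Theta_0(\kappa)=\ch_\Lambda Y=\Lambda$, whereas $\Theta_0=\Fitt^0_\Lambda(Y)=(p,X)$.
\end{example}

\subsection{Systems satisfying the main conjecture}

\begin{corollary}\label{cor:imc}
Let $R=\Lambda$ and $p\ge5$. Assume (BI) and condition (b) of Proposition \ref{prop:free}, that $r=1$, and that $Y$ is torsion. Let $\kappa'$ be a Kolyvagin system with
\[\ch_\Lambda\bigl(H^1_\FF(K,T)/\Lambda\kappa'_1\bigr)=\ch_\Lambda Y.\]
Then $\Theta_i(\kappa')$ and $\Fitt^i_\Lambda(Y)$ have the same integral closure for all $i$. They are equal for $i=0$ and for $i\ge h-1$.
\end{corollary}

\begin{proof}
By Theorem \ref{D}, $\kappa'=\delta\kappa$ with $\kappa$ primitive, and $\ind(\kappa_1)=\ch_\Lambda Y$. So $\delta$ is a unit, and Theorems \ref{A} and \ref{C} apply.
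\end{proof}

This is the situation considered in \cite[\S10]{Ang26} for the Euler systems of Kato and of Lei, Loeffler and Zerbes, under the main conjecture. For a Rankin--Selberg convolution that is not residually self-dual, the corollary gives every Fitting ideal. For the fine Selmer group of an elliptic curve it gives those with $i=0$ or $i\ge a-1$, and the integral closures of the others. The local condition in Proposition \ref{prop:realise} is built for the purpose, and we do not know whether strict inclusion occurs for the fine Selmer group of an elliptic curve over $\Q_\infty$.

\end{document}
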